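\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\oo}{\otimes}
\newcommand{\bw}{{\textstyle\bigwedge}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\defi}[1]{{\upshape\sffamily #1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainthm}{Theorem on Rank One Loci}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Linearly normal Legendrian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

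\begin{abstract}
We construct smooth, linearly normal Legendrian subvarieties of $\bb{P}^{2n+1}$ with ample canonical bundle, for every $n\geq 1$. This disproves, in every dimension, Buczy\'nski's conjecture that a smooth linearly normal Legendrian variety is subadjoint. Our varieties arise from hypersurfaces in the Lagrangian Grassmannian, as the loci where the conormal direction is a symmetric matrix of rank one. For $n\geq 3$ they have Picard number one, so smooth non-linear Legendrian varieties of Picard number one exist in arbitrarily large dimension. A relative version of the construction shows that every smooth projective variety of dimension at most $n$ is the image of a smooth linearly normal Legendrian $n$-fold.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $V$ be a complex vector space of dimension $2n+2$ with a symplectic form $\omega$, and let $\bb{P}V$ be the space of lines in $V$. An $n$-dimensional subvariety $Z\subset\bb{P}V$ is \defi{Legendrian} if $\omega$ vanishes on the tangent spaces at the smooth points of its affine cone. Such varieties appear for instance as the sets of tangent directions to the contact lines through a general point of a contact Fano manifold \cite{kebekus}. Singular examples are plentiful, but smoothness imposes strong identities on Chern classes \cite{LM}, and a basic problem is to find out how special the smooth ones must be. The best known are the \defi{subadjoint varieties}. Apart from linear spaces, these are the twisted cubic, the products $\bb{P}^1\times Q_{n-1}$ of a line with a quadric, and four homogeneous spaces of Picard number one, of dimensions $6$, $9$, $15$ and $27$. We address two questions about the extent to which they are exceptional:
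\begin{itemize}
\item {\bf Buczy\'nski's conjecture.} Recall that $Z$ is \defi{linearly normal} if the restriction map $V^*\to H^0(Z,\mc{O}_Z(1))$ is surjective. Buczy\'nski proved that a smooth irreducible Legendrian variety whose ideal is generated by quadrics is subadjoint \cite{buc-quadrics}. In the list of open problems in \cite{buc-thesis} he conjectured that linear normality is enough for the same conclusion. We give infinitely many families of counterexamples in each dimension.

\item {\bf Picard number one.} The subadjoint varieties of dimension larger than $27$ are linear or are products. As far as we know, no smooth non-linear Legendrian variety of Picard number one was available in these dimensions, which raises the question whether the dimension of such a variety is bounded. We show that it is not.
\end{itemize}
Earlier non-homogeneous examples come from a few sources. Bryant showed that every smooth projective curve has a Legendrian embedding in $\bb{P}^3$ \cite{bryant}. Landsberg and Manivel used his method to embed a blown-up K3 surface in $\bb{P}^5$ \cite{LM}. Buczy\'nski found some quasi-homogeneous examples, and he obtained families in all dimensions by taking hyperplane sections of other Legendrian varieties and projecting \cite{buc-sections,buc-thesis}. This last procedure loses linear normality at the projection step. Our construction involves no projection, and its simplest form is quick to state.

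Let $\bb{G}$ be the Grassmannian of Lagrangian subspaces $L\subset V$, in its Pl\"ucker embedding. The cotangent space to $\bb{G}$ at $L$ is $\Sym^2L$, so it makes sense to ask that a covector be the square $v^2$ of a vector $v\in L$.

\begin{theorem}\label{thm:basic}
Let $n\geq 1$, let $B\subset\bb{G}$ be a general hypersurface of degree $d\geq n+5$, and set
\[Z=\{L\in B:\text{ the conormal line to $B$ at $L$ is spanned by $v^2$ for some $v\in L$}\}.\]
Then $Z$ is a smooth connected variety of dimension $n$ with ample canonical bundle, and $L\mapsto[v]$ embeds it in $\bb{P}V$ as a non-degenerate, linearly normal Legendrian variety. If $n\geq 3$ then $b_2(Z)=1$, and in particular $Z$ has Picard number one.
\end{theorem}

Subadjoint varieties are Fano, so none of the varieties in Theorem~\ref{thm:basic} is subadjoint.

\begin{example}\label{ex:curves}
For $n=1$ the variety $\bb{G}$ is a quadric threefold, and $Z$ is cut out on the surface $B$ by the determinant of a symmetric $2\times 2$ matrix. It is a complete intersection of type $(d,2d-2)$ in $\bb{G}$, and its image in $\bb{P}^3$ has degree $2d^2(d-1)$ and genus $2d(d-1)(3d-5)+1$. The value $d=2$ is outside the range of the theorem, but it has a classical flavor: $B$ is then a quadratic congruence of lines, and the formulas give degree $8$ and genus $5$. These are the invariants of the principal asymptotic curves on a Kummer surface, which were studied by Klein and Lie \cite{klein-lie}.
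\end{example}

\subsection*{Adding parameters}

More generally, let $Y$ be a smooth connected projective variety with a very ample line bundle $\mc{A}_Y$, and let $\mc{P}$ be the Pl\"ucker line bundle on $\bb{G}$. We set
\begin{equation}\label{eq:setup}
X=Y\times\bb{G},\qquad\mc{A}=\mc{A}_Y\boxtimes\mc{P},\qquad\mc{D}=\mc{A}^{\oo d}.
\end{equation}
We regard $\Sym^2L$ as a subspace of the cotangent space to $X$ at $(y,L)$, and we attach to a section $f\in H^0(X,\mc{D})$ its \defi{rank one locus}
\begin{equation}\label{eq:defZ}
Z_f=\left\{(y,L,[v])\in X\times\bb{P}V:\ v\in L,\ f(y,L)=0,\ df_{(y,L)}\in\bb{C}\cdot v^2\right\}.
\end{equation}
The conditions do not depend on the local trivialization of $\mc{D}$ used to write them.

\begin{mainthm}
Let $n\geq 1$ and $d\gg 0$, let $f\in H^0(X,\mc{D})$ be general, and write $Z=Z_f$.
\begin{enumerate}
\item[(a)] $Z$ is smooth and connected of dimension $n$, and the projection $Z\to\bb{P}V$ is a closed embedding with Legendrian image.
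\item[(b)] The restriction map $V^*\to H^0(Z,\mc{O}_Z(1))$ is an isomorphism.
\item[(c)] The canonical bundle of $Z$ is ample, and the degree of $Z$ in $\bb{P}V$ is at least $(d/2)^n$.
\item[(d)] The pull-back $H^k(X,\bb{Q})\to H^k(Z,\bb{Q})$ is an isomorphism for $k<n$.
\item[(e)] If $\dim(Y)\leq n$ then the projection $Z\to Y$ is surjective.
\end{enumerate}
When $Y$ is a point, these statements hold for all $d\geq n+5$.
\end{mainthm}

Theorem~\ref{thm:basic} is the case when $Y$ is a point, since $b_2(\bb{G})=1$. By (c), the examples fall into infinitely many families for each $n$.

\begin{remark}\label{rem:projnormal}
We will see that $\mc{O}_Z(2)\simeq\mc{D}|_Z$. It follows that $h^0(Z,\mc{O}_Z(2))\geq d+1$, so $Z$ is not projectively normal when $d$ is large. One may therefore ask whether Buczy\'nski's conjecture becomes true under the stronger hypothesis of projective normality. We verify this for curves in Section~\ref{sec:curves}, and leave it open in higher dimension.
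\end{remark}

\subsection*{Strategy for proving linear normality}

The variety $Z$ lives in two spaces, $\bb{P}V$ and $X$. From the point of view of $\bb{P}V$ it is an envelope of a family of Lagrangian subspaces. The reason that it is immersed and Legendrian is then the symmetry of a Hessian, as in the theory of generating families \cite[Part~III]{AGV}. From the point of view of $X$ it is a degeneracy locus, modeled on the cone of symmetric matrices of rank at most one. This cone is the quotient of a vector space by $\pm 1$, and both the even and the odd functions on that vector space form Cohen--Macaulay modules. The even module gives rise to $\mc{O}_Z$, and the odd one to $\mc{O}_Z(1)$. Their free resolutions are short enough, and the terms negative enough, that cohomology on $Z$ in degrees less than $n$ can be computed on $X$. For the use of equivariant resolutions in such calculations we refer to \cite{weyman}, and for other Lefschetz theorems concerning degeneracy loci to \cite{debarre}.

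\subsection*{Organization}

Section~\ref{sec:prelim} collects the facts that we need about $\bb{G}$ and about symmetric matrices of rank one. We construct the Legendrian embedding in Section~\ref{sec:embedding}, and carry out the cohomology calculations in Section~\ref{sec:cohomology}. The Theorem on Rank One Loci is proved in Section~\ref{sec:proof}, and Section~\ref{sec:curves} treats projectively normal curves.

\section{Preliminaries}\label{sec:prelim}

We work over $\bb{C}$, and we denote a vector bundle and its pull-backs by the same symbol. Throughout the paper we let
\[c=\binom{n+1}{2},\quad\text{so that}\quad\dim(\bb{G})=\binom{n+2}{2}=n+c+1.\]

\subsection{The Lagrangian Grassmannian {\cite[Ch.~4]{weyman}}}

Let $\mc{R}\subset V\oo\mc{O}_{\bb{G}}$ be the tautological bundle, which has rank $n+1$, and let $\mc{Q}=\mc{R}^*$. We have
\[\Omega_{\bb{G}}=\Sym^2\mc{R},\qquad\mc{P}=\det(\mc{Q}),\qquad K_{\bb{G}}=\mc{P}^{-(n+2)}.\]
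By the Borel--Weil--Bott theorem, $H^0(\bb{G},\mc{Q})=V^*$, and the Schur functors $S_\lambda\mc{Q}$ associated to partitions $\lambda$ have no higher cohomology. The tensor powers of $\mc{Q}$ therefore have no higher cohomology either. We say that a bundle on $\bb{G}$ has \defi{width at most $a$} if it is a direct sum of direct summands of bundles $\mc{Q}^{\oo a'}\oo\mc{R}^{\oo b}$ with $0\leq a'\leq a$ and $b\geq 0$.

\begin{lemma}\label{lem:bott}
If $\mc{F}$ has width at most $a$, and if $m\geq a+n+2$, then $H^q(\bb{G},\mc{F}\oo\mc{P}^{-m})=0$ for $q<\dim(\bb{G})$.
\end{lemma}

\begin{proof}
We may assume that $\mc{F}=\mc{Q}^{\oo a}\oo\mc{R}^{\oo b}$. Since $\mc{R}\oo\mc{P}=\bw^n\mc{Q}$, the Serre dual of $\mc{F}\oo\mc{P}^{-m}$ is
\[\left(\bw^n\mc{Q}\right)^{\oo a}\oo\mc{Q}^{\oo b}\oo\mc{P}^{m-a-n-2}.\]
This is a direct summand of a tensor power of $\mc{Q}$, so it has no higher cohomology.
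\end{proof}

\subsection{Symmetric matrices of rank one}\label{subsec:rankone}

Let $R$ and $D$ be vector spaces of dimensions $n+1$ and $1$. Write $S$ for the coordinate ring of $\Sym^2R\oo D$, and $C\subset\Sym^2R\oo D$ for the cone of tensors $v^2\oo\delta$, with its reduced structure. It has codimension $c$. For $\epsilon=0,1$ consider the graded $S$-module
\[M^\epsilon=\bigoplus_{j\geq 0}\Sym^{2j+\epsilon}R^*\oo D^{-j},\]
where the $j$-th summand has degree $j$. The module $M^0$ is the coordinate ring of $C$. The punctured cone $C\setminus\{0\}$ is the complement of the zero section in the line bundle $\mc{O}(-2)\oo D$ over $\bb{P}R$, and the sheaf that $M^\epsilon$ defines on it is the pull-back of $\mc{O}(\epsilon)$. We will only need the rough shape of the resolutions of these modules. For the ring $M^0$ the exact terms can be found in \cite[Ch.~6]{weyman}.

\begin{lemma}\label{lem:resolution}
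The module $M^\epsilon$ has a $\GL(R)\times\GL(D)$-equivariant resolution by finite free $S$-modules
\[0\lra F_c\lra\cdots\lra F_0\lra M^\epsilon\lra 0,\qquad F_i=\bigoplus_{j\geq i}T^\epsilon_{i,j}(R^*)\oo D^{-j}\oo S.\]
Here $F_0=\Sym^\epsilon R^*\oo S$, and $T^\epsilon_{i,j}$ is a direct sum of Schur functors of degree $2j+\epsilon$.
\end{lemma}

\begin{proof}
After trivializing $D$, the module $M^0\oplus M^1$ is the polynomial ring $\Sym(R^*)$, which is finite over $S$. Each $M^\epsilon$ is thus Cohen--Macaulay of dimension $n+1$, and it has projective dimension $c$ by the Auslander--Buchsbaum formula. It is generated by its component of degree zero. The minimal free resolution can be chosen equivariant because the group is reductive. Computing with the Koszul complex, we see that $\Tor_i^S(M^\epsilon,\bb{C})_j$ vanishes for $j<i$, and that for $j\geq i$ it is a subquotient of
\[\bw^i(\Sym^2R^*)\oo\Sym^{2(j-i)+\epsilon}R^*\oo D^{-j}.\qedhere\]
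\end{proof}

Now let $B$ be a smooth variety carrying a bundle $\mc{R}$ of rank $n+1$, a line bundle $\mc{D}$, and a nowhere vanishing section $\sigma$ of $\Sym^2\mc{R}\oo\mc{D}$. Let $Z\subset B$ be the scheme-theoretic preimage under $\sigma$ of the bundle of cones with fiber $C$. On $Z$ there is a line sub-bundle $\mc{O}_Z(-1)\subset\mc{R}$ such that $\sigma$ generates $\mc{O}_Z(-2)\oo\mc{D}$. In particular
\begin{equation}\label{eq:sqrt}
\mc{O}_Z(2)\simeq\mc{D}|_Z.
\end{equation}

\begin{lemma}\label{lem:globalres}
Assume that $Z$ is empty or has pure codimension $c$ in $B$. For $\epsilon=0,1$ there is an exact sequence of sheaves on $B$
\[0\lra\mc{K}_c\lra\cdots\lra\mc{K}_0\lra\mc{O}_Z(\epsilon)\lra 0,\qquad\mc{K}_i=\bigoplus_{j\geq i}T^\epsilon_{i,j}(\mc{R}^*)\oo\mc{D}^{-j},\]
in which $\mc{K}_0=\Sym^\epsilon\mc{R}^*\to\mc{O}_Z(\epsilon)$ is the natural map.
\end{lemma}

\begin{proof}
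Being equivariant, $F_\bullet$ defines a complex of bundles on the total space of $\Sym^2\mc{R}\oo\mc{D}$. We let $\mc{K}_\bullet$ be its pull-back by $\sigma$, whose zeroth homology is $\mc{O}_Z(\epsilon)$. Away from $C$ the complex $F_\bullet$ is locally split exact, so $\mc{K}_\bullet$ is exact away from $Z$. At the points of $Z$ we use the transfer of perfection \cite[Theorem~3.5]{bruns-vetter}: if $M$ is a perfect $S$-module of grade $c$, and if $S'$ is a Noetherian $S$-algebra such that $M\oo S'$ is non-zero of grade at least $c$, then a free resolution of $M$ of length $c$ remains a resolution after tensoring with $S'$. We apply this with $M=M^\epsilon$ and $S'=\mc{O}_{B,z}$ for $z\in Z$. The ring $S'$ is regular, so the grade in question is the codimension of $Z$.
\end{proof}

\subsection{Reading cohomology from a resolution}

The following statement is obtained by breaking an exact sequence into short exact sequences.

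\begin{lemma}\label{lem:chase}
Let $0\to\mc{K}_t\to\cdots\to\mc{K}_0\to\mc{M}\to 0$ be an exact sequence of sheaves. If $H^q(\mc{K}_i)=0$ for all $i\geq 1$ and $q<s+t$, then $H^q(\mc{K}_0)\to H^q(\mc{M})$ is an isomorphism for $q<s$.
\end{lemma}

\section{The Legendrian embedding}\label{sec:embedding}

We use the notation (\ref{eq:setup}), assume that $d\geq 3$, and write $e=\dim(Y)$ and $N=\dim(X)=e+n+c+1$. Let $\mc{J}$ be the bundle of $1$-jets of sections of $\mc{D}$, which is an extension
\begin{equation}\label{eq:jets}
0\lra\Omega_X\oo\mc{D}\lra\mc{J}\lra\mc{D}\lra 0.
\end{equation}
Every $f\in H^0(X,\mc{D})$ has a jet $j^1f\in H^0(X,\mc{J})$. For distinct points $u,u'\in X$,
\begin{equation}\label{eq:twojets}
\text{the map }H^0(X,\mc{D})\lra\mc{J}_u\oplus\mc{J}_{u'}\text{ is surjective.}
\end{equation}
Indeed, $\mc{A}^{d-2}$ is very ample, so its sections realize all $1$-jets at $u$. Multiplying them by the square of a section of $\mc{A}$ that vanishes at $u'$ and not at $u$, we obtain all of $\mc{J}_u\oplus 0$. The same holds with the roles of $u$ and $u'$ exchanged.

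Let $\bb{F}=\{(y,L,[v]):v\in L\}$ be the bundle of lines in $\mc{R}$ over $X$. It has dimension $N+n$, and it comes with projections
\[\pi:\bb{F}\lra X\qquad\text{and}\qquad\phi:\bb{F}\lra\bb{P}V.\]
The tautological line bundle $\mc{O}(-1)\subset\mc{R}$ on $\bb{F}$ is the pull-back of $\mc{O}_{\bb{P}V}(-1)$. We have inclusions of sub-bundles
\[\mc{O}(-2)\oo\mc{D}\ \subset\ \Sym^2\mc{R}\oo\mc{D}\ \subset\ \Omega_X\oo\mc{D}\ \subset\ \mc{J},\]
and we form the quotients
\[\mc{E}=\mc{J}/(\mc{O}(-2)\oo\mc{D})\ \text{ on }\bb{F},\qquad\mc{J}'=\mc{J}/(\Sym^2\mc{R}\oo\mc{D})\ \text{ on }X.\]
Their ranks are $N$ and $e+1$. We let $Z\subset\bb{F}$ and $B\subset X$ be the zero schemes of the sections of $\mc{E}$ and $\mc{J}'$ induced by $j^1f$. The set underlying $Z$ is (\ref{eq:defZ}). When $Y$ is a point, $B$ is the hypersurface $f=0$.

The bundles $\mc{J},\mc{J}',\mc{E}$ are generated by the sections coming from $H^0(X,\mc{D})$. By Bertini's theorem, a general $f$ has the following properties, which we assume from now on:
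\begin{itemize}
\item $j^1f$ is nowhere zero, since $\mc{J}$ has rank $N+1$.
\item The section of $\mc{J}'$ is transverse to the zero section, so $B$ is smooth of pure dimension $n+c$.
\item The section of $\mc{E}$ is transverse to the zero section, so $Z$ is smooth of pure dimension $n$.
\end{itemize}
For the moment we allow $B$ and $Z$ to be empty. This will be ruled out in Section~\ref{sec:proof}.

\begin{proposition}\label{prop:embedding}
For general $f$, the map $\phi|_Z$ is a closed embedding with Legendrian image.
\end{proposition}

\begin{proof}
\emph{Injectivity.} The fibers of $\phi$ have dimension $N-n-1$. The pairs of distinct points of $\bb{F}$ with the same image in $\bb{P}V$ therefore form a variety of dimension
\[(2n+1)+2(N-n-1)=2N-1.\]
The two points of such a pair lie over distinct points of $X$. By (\ref{eq:twojets}), the requirement that both belong to $Z$ imposes $2N$ independent linear conditions on $f$. Hence for general $f$ no such pair is contained in $Z$.

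\smallskip
\emph{Local equations.} Choose coordinates $(x,p)\in\bb{C}^{n+1}\oplus\bb{C}^{n+1}$ on $V$ in which $\omega((x,p),(x',p'))=x^Tp'-p^Tx'$. The subspaces $L_A=\{(x,Ax)\}$, where $A$ is a symmetric matrix, form an affine chart of $\bb{G}$, and such charts cover $\bb{G}$. Choose also local analytic coordinates $y$ on $Y$ and a trivialization of $\mc{D}$. We write $u=(y,A)$ for points of $X$, and $\dot u=(\dot y,\dot A)$ for tangent vectors. Up to a non-zero constant, the square of $v=(x,Ax)$ is the covector
\[\alpha_x(\dot u)=x^T\dot Ax.\]
Let $\widehat Z$ be the pull-back to $Z$ of the $\bb{C}^*$-bundle $V\setminus\{0\}\to\bb{P}V$. Locally, $\widehat Z$ is the set of triples $(u,x,t)$, with $x\neq 0$ and $t\in\bb{C}$, at which the map
\[\Psi(u,x,t)=\left(f(u),\ df_u-t\,\alpha_x\right)\in\bb{C}\oplus(\bb{C}^N)^*\]
vanishes. Along $\widehat Z$ we have $t\neq 0$, because $j^1f$ is nowhere zero. The transversality of the section of $\mc{E}$ says that $d\Psi$ is surjective along $\widehat Z$. The map $\phi$ lifts to
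\[\widehat\phi:\widehat Z\lra V,\qquad\widehat\phi(u,x,t)=(x,Ax).\]

\smallskip
\emph{The image is isotropic.} The form $\theta=x^Tdp-p^Tdx$ satisfies $d\theta=2\omega$. Since $A$ is symmetric, we have on $\widehat Z$
\[\widehat\phi^{\,*}\theta=x^T(dA)\,x=t^{-1}df=0,\]
and hence $\widehat\phi^{\,*}\omega=0$.

\smallskip
\emph{Immersion.} Fix a point of $\widehat Z$, and let $H$ be the Hessian of $f$ at that point. We have $d\Psi(\dot u,\dot x,\dot t)=(a,\beta)$, where
\begin{equation}\label{eq:dPsi}
a=t\,\alpha_x(\dot u),\qquad\beta(\dot u')=H(\dot u,\dot u')-\dot t\,x^T\dot A'x-2t\,\dot x^T\dot A'x.
\end{equation}
A tangent vector to $\widehat Z$ that is killed by $d\widehat\phi$ has the form $(\xi,0,\tau)$, where $\xi=(\eta,\Xi)$ and $\tau\in\bb{C}$ satisfy
\[\Xi x=0\qquad\text{and}\qquad H(\xi,\cdot)=\tau\,\alpha_x.\]
Consider the linear functional $\lambda(a,\beta)=\beta(\xi)-\tau a/t$ on $\bb{C}\oplus(\bb{C}^N)^*$. Using $\Xi x=0$ and the symmetry of $H$, we find that its value on (\ref{eq:dPsi}) is
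\[H(\dot u,\xi)-\tau\,\alpha_x(\dot u)=0.\]
Since $d\Psi$ is surjective, $\lambda=0$, that is, $\xi=0$ and $\tau=0$. Thus $\widehat\phi$ is an immersion, and so is $\phi|_Z$.

An injective immersion of a smooth projective scheme is a closed embedding. Its image has pure dimension $n$ and an isotropic cone, so it is Legendrian.
\end{proof}

We next view $Z$ inside $X$.

\begin{lemma}\label{lem:normal}
The map $\pi$ identifies $Z$ with the rank one locus, in the sense of Section~\ref{subsec:rankone}, of a nowhere vanishing section of $\Sym^2\mc{R}\oo\mc{D}$ on $B$. This locus has pure codimension $c$, and its line bundle $\mc{O}_Z(1)$ is the pull-back of $\mc{O}_{\bb{P}V}(1)$. The normal bundle $\mc{N}$ of $Z$ in $X$ fits into an exact sequence
\begin{equation}\label{eq:normal}
0\lra\mc{R}\oo\mc{O}_Z(1)\lra\mc{J}|_Z\lra\mc{N}\lra 0.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mc{C}^0$ be the bundle of punctured rank one cones in $\Sym^2\mc{R}\oo\mc{D}$. It is a smooth locally closed subvariety of the total space of $\mc{J}$, of codimension $N-n$. The complement of the zero section in the line bundle $\mc{O}(-2)\oo\mc{D}$ over $\bb{F}$ maps isomorphically onto $\mc{C}^0$. Since $j^1f$ is nowhere zero, it follows that $\pi$ identifies $Z$ with the scheme $(j^1f)^{-1}(\mc{C}^0)$. This scheme is contained in $B$, and on $B$ the jet $j^1f$ is a section of $\Sym^2\mc{R}\oo\mc{D}$. This proves the first two assertions.

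The scheme $(j^1f)^{-1}(\mc{C}^0)$ is smooth of codimension $N-n$ in $X$, so $j^1f$ is transverse to $\mc{C}^0$. Therefore $\mc{N}$ is the quotient of $\mc{J}|_Z$ by the tangent spaces to the fibers of $\mc{C}^0\to X$. The tangent space to $C$ at $v^2\oo\delta$ is $(v\cdot R)\oo D$. These spaces form the bundle $\mc{O}_Z(-1)\oo\mc{R}\oo\mc{D}$, which is $\mc{R}\oo\mc{O}_Z(1)$ by (\ref{eq:sqrt}).
\end{proof}

\section{Some cohomology calculations on rank one loci}\label{sec:cohomology}

For a vector bundle $\mc{F}$ on $X$ we write $\mc{F}_Z(r)=\mc{F}|_Z\oo\mc{O}_Z(r)$. In the statements below, the lower bounds on $d$ do not depend on $f$.

\begin{proposition}\label{prop:comparison}
Fix a vector bundle $\mc{F}$ on $X$ and an integer $r\leq 1$. For $d\gg 0$ and $q<n$ we have:
\begin{enumerate}
\item[(a)] If $r\in\{0,1\}$, the natural map $H^q(X,\mc{F}\oo\Sym^r\mc{Q})\to H^q(Z,\mc{F}_Z(r))$ is an isomorphism.
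\item[(b)] If $r<0$, then $H^q(Z,\mc{F}_Z(r))=0$.
\end{enumerate}
If $Y$ is a point and $\mc{F}$ has width at most $1-r$, it suffices to take $d\geq n+5$.
\end{proposition}

\begin{proof}
\emph{From $X$ to $B$.} Let $\mc{G}$ be a fixed vector bundle on $X$. Serre duality and Serre vanishing show that for $d\gg 0$
\begin{equation}\label{eq:serre}
H^q(X,\mc{G}\oo\mc{D}^{-l})=0\quad\text{for all }l\geq 1\text{ and }q<N.
\end{equation}
The sheaf $\mc{O}_B$ is resolved by the Koszul complex $\bw^\bullet(\mc{J}')^*$, of length $e+1$. Since $\mc{J}'$ is an extension of $\mc{D}$ by $\Omega_Y\oo\mc{D}$, for $i\geq 1$ the $i$-th term has a filtration with quotients
\[\bw^iT_Y\oo\mc{D}^{-i}\qquad\text{and}\qquad\bw^{i-1}T_Y\oo\mc{D}^{-i}.\]
We apply (\ref{eq:serre}) to the finitely many bundles $\mc{G}\oo\bw^iT_Y$, and then Lemma~\ref{lem:chase} with $s=n+c$ and $t=e+1$. For $d\gg 0$ and $q<n+c$ this gives
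\begin{equation}\label{eq:onB}
H^q(X,\mc{G})\overset{\sim}{\lra}H^q(B,\mc{G}),\qquad H^q(B,\mc{G}\oo\mc{D}^{-l})=0\ \text{ for }l\geq 1.
\end{equation}

\emph{From $B$ to $Z$.} Write $r=\epsilon-2k$ with $\epsilon\in\{0,1\}$ and $k\geq 0$. By (\ref{eq:sqrt}) we have $\mc{F}_Z(r)=\mc{F}\oo\mc{D}^{-k}\oo\mc{O}_Z(\epsilon)$. Lemmas~\ref{lem:globalres} and~\ref{lem:normal} provide a resolution of this sheaf on $B$, of length $c$, whose $i$-th term is
\[\bigoplus_{j\geq i}\mc{F}\oo T^\epsilon_{i,j}(\mc{Q})\oo\mc{D}^{-(j+k)}.\]
The bundles $\mc{F}\oo T^\epsilon_{i,j}(\mc{Q})$ are finite in number and independent of $d$. By (\ref{eq:onB}), for $d\gg 0$ the terms with $i\geq 1$ have no cohomology in degrees less than $n+c$. Lemma~\ref{lem:chase}, with $s=n$ and $t=c$, now yields
\[H^q(B,\mc{F}\oo\Sym^\epsilon\mc{Q}\oo\mc{D}^{-k})\overset{\sim}{\lra}H^q(Z,\mc{F}_Z(r))\quad\text{for }q<n.\]
We have $k=0$ in case (a) and $k\geq 1$ in case (b), so both follow from (\ref{eq:onB}).

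\smallskip
\emph{The effective bound.} When $Y$ is a point, the argument uses (\ref{eq:serre}) only for the bundles
\[\mc{F}\oo T^\epsilon_{i,j}(\mc{Q})\oo\mc{P}^{-ld},\qquad l\in\{j+k,\ j+k+1\},\quad l\geq 1.\]
The width of $\mc{F}\oo T^\epsilon_{i,j}(\mc{Q})$ is at most $(1-r)+2j+\epsilon=1+2(j+k)\leq 1+2l$. If $d\geq n+5$ then $ld\geq(1+2l)+n+2$ for all $l\geq 1$, so Lemma~\ref{lem:bott} applies.
\end{proof}

\begin{proposition}\label{prop:hodge}
For $d\gg 0$, the restriction map $H^q(X,\Omega^p_X)\to H^q(Z,\Omega^p_Z)$ is an isomorphism whenever $p+q<n$. If $Y$ is a point, it suffices to take $d\geq n+5$.
\end{proposition}

\begin{proof}
We first show that for $1\leq j\leq p<n$
\begin{equation}\label{eq:conormalvanish}
H^q(Z,\Sym^j\mc{N}^*\oo\Omega_X^{p-j})=0\quad\text{for }q<n.
\end{equation}
The dual of (\ref{eq:normal}) induces an exact sequence of bundles on $Z$
\[0\lra\Sym^j\mc{N}^*\lra\mc{L}^0\lra\cdots\lra\mc{L}^j\lra 0,\qquad\mc{L}^i=\Sym^{j-i}\mc{J}^*\oo\bw^i\mc{Q}\oo\mc{O}_Z(-i).\]
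It is therefore enough to prove that each $\mc{L}^i\oo\Omega_X^{p-j}$ has no cohomology in degrees less than $n$. By (\ref{eq:jets}) and (\ref{eq:sqrt}), the bundle $\mc{J}^*\oo\mc{O}_Z(2)$ is an extension of $T_X|_Z$ by $\mc{O}_Z$. Hence $\mc{L}^i\oo\Omega_X^{p-j}$ has a filtration with quotients $\mc{F}_Z(r)$, where
\[\mc{F}=\Sym^kT_X\oo\bw^i\mc{Q}\oo\Omega_X^{p-j},\qquad 0\leq k\leq j-i,\qquad r=i-2j<0.\]
These pairs $(\mc{F},r)$ are finite in number and independent of $d$. When $Y$ is a point we have $T_X=\Sym^2\mc{Q}$ and $\Omega_X=\Sym^2\mc{R}$, so $\mc{F}$ has width at most $2k+i\leq -r$. Proposition~\ref{prop:comparison}(b) now proves (\ref{eq:conormalvanish}).

The conormal sequence of $Z$ in $X$ induces the exact sequence
\[0\to\Sym^p\mc{N}^*\to\Sym^{p-1}\mc{N}^*\oo\Omega_X\to\cdots\to\mc{N}^*\oo\Omega_X^{p-1}\to\Omega_X^p|_Z\to\Omega_Z^p\to 0.\]
Using (\ref{eq:conormalvanish}) and Lemma~\ref{lem:chase} with $s=n-p$ and $t=p$, we see that $H^q(Z,\Omega^p_X|_Z)\to H^q(Z,\Omega^p_Z)$ is an isomorphism for $q<n-p$. Finally, $H^q(X,\Omega_X^p)\to H^q(Z,\Omega^p_X|_Z)$ is an isomorphism for $q<n$ by Proposition~\ref{prop:comparison}(a). The effective bound applies here too, since $\Omega^p_{\bb{G}}$ has width at most $0$.
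\end{proof}

\section{Proof of the Theorem on Rank One Loci}\label{sec:proof}

We take $d\geq n+5$, and if $Y$ is not a point we increase $d$ as required by Section~\ref{sec:cohomology} and by part (c) below.

\smallskip
(a) Proposition~\ref{prop:comparison} with $\mc{F}=\mc{O}_X$ and $r=q=0$ gives $H^0(Z,\mc{O}_Z)=\bb{C}$. Thus $Z$ is non-empty and connected. The remaining assertions were proved in Section~\ref{sec:embedding}.

\smallskip
(b) The restriction of linear forms to $Z$ factors as
\[V^*=H^0(X,\mc{Q})\lra H^0(Z,\mc{O}_Z(1)).\]
This map is an isomorphism by Proposition~\ref{prop:comparison} with $\mc{F}=\mc{O}_X$, $r=1$ and $q=0$.

\smallskip
(c) From (\ref{eq:jets}) we get $\det(\mc{J})=K_X\oo\mc{D}^{N+1}$. The adjunction formula, together with (\ref{eq:normal}) and (\ref{eq:sqrt}), gives
\[K_Z=K_X\oo\det(\mc{N})=K_X^{\oo 2}\oo\mc{P}\oo\mc{O}_Z(2N-n+1).\]
It follows that $K_Z^{\oo 2}$ is the restriction to $Z\subset X$ of
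\[K_X^{\oo 4}\oo\mc{P}^{2}\oo\mc{A}^{(2N-n+1)d},\]
which is ample for $d\gg 0$. When $Y$ is a point, this bundle is the power of $\mc{P}$ with exponent $(n^2+2n+3)d-(4n+6)$, and the exponent is positive for all $d\geq 2$. Using (\ref{eq:sqrt}) once more, we obtain
\[\deg(Z)=(d/2)^n\int_Zc_1(\mc{A})^n\geq(d/2)^n.\]

(d) This follows from Proposition~\ref{prop:hodge} and the Hodge decomposition.

\smallskip
(e) For $g\in H^0(\bb{G},\mc{P}^d)$, let $W_g\subset\bb{G}$ be the set of points where $g=0$ and $dg$ has rank at most one. These sets are the fibers of a closed subset of $\bb{G}\times H^0(\bb{G},\mc{P}^d)$ over the second factor. For general $g$ we have $\dim(W_g)=n$, by part (a) and Lemma~\ref{lem:normal} applied with $Y$ a point. Upper semicontinuity of fiber dimension for proper maps then shows that $\dim(W_g)\geq n$ for every $g$.

Now fix $y\in Y$, together with local coordinates $y_1,\dots,y_e$ and a trivialization of $\mc{A}_Y$ near $y$. The restrictions to $\{y\}\times\bb{G}$ of $f$ and of its partial derivatives $\partial f/\partial y_i$ are sections $g,g_1,\dots,g_e$ of the ample bundle $\mc{P}^d$. Since $e\leq n$, the sections $g_1,\dots,g_e$ have a common zero $L\in W_g$. By (\ref{eq:defZ}), there is a point of $Z$ lying over $(y,L)$.\qed

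\section{Projectively normal Legendrian curves}\label{sec:curves}

We end by answering the question in Remark~\ref{rem:projnormal} for $n=1$. The argument uses the Hamiltonian vector fields attached to the equations of a Legendrian variety. For quadratic equations these fields were exploited in \cite{buc-quadrics}.

\begin{proposition}\label{prop:curves}
A smooth connected Legendrian curve $Z\subset\bb{P}^3$ which is projectively normal is a line or a twisted cubic.
\end{proposition}

\begin{proof}
Let $I$ be the homogeneous ideal of $Z$, and let $s$ be minimal with $I_s\neq 0$. For $g\in I_s$, define the vector field $\xi_g$ on $V$ by $\omega(\xi_g,\cdot)=dg$. The form $dg$ vanishes on the tangent planes to the cone over $Z$, and these planes are Lagrangian, so $\xi_g$ is tangent to the cone. If $s=1$ then $\xi_g$ is constant. All tangent lines to $Z$ then pass through one point, so $Z$ is a line.

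Assume that $s\geq 2$. The components of $\xi_g$ have degree $s-1$, so reducing modulo the Euler field $E$ gives a linear map
\begin{equation}\label{eq:hamiltonian}
I_s\lra H^0(Z,T_Z(s-2)).
\end{equation}
If $g$ is in the kernel, then by projective normality there is a polynomial $a$ of degree $s-2$ such that $\xi_g=aE$ along the cone. The components of $\xi_g-aE$ lie in $I_{s-1}=0$, so $\xi_g=aE$ on all of $V$. Taking divergences gives $0=(s+2)a$, and hence $g=0$. So (\ref{eq:hamiltonian}) is injective.

The homogeneous coordinate ring of $Z$ is Cohen--Macaulay. Let $(h_i)_{i\geq 0}$ be the Hilbert function of its quotient by two general linear forms. We have $h_i=i+1$ for $i<s$, and
\[\dim(I_s)\geq s+1-h_s,\qquad\deg(Z)=\sum_ih_i,\qquad\deg(K_Z)=\sum_i(2i-2)h_i.\]
Consequently
\[\deg T_Z(s-2)=\sum_i(s-2i)h_i\leq\sum_{i=0}^{s-1}(s-2i)(i+1)-s\,h_s=\frac{s(s+1)(4-s)}{6}-s\,h_s.\]
A line bundle on $Z$ with $k\geq 1$ independent sections has degree at least $k-1$. The injectivity of (\ref{eq:hamiltonian}) therefore gives $\deg T_Z(s-2)\geq s-h_s$, and we conclude that
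\[s+(s-1)h_s\leq\frac{s(s+1)(4-s)}{6}.\]
The right hand side equals $2$ for $s=2,3$, and it is not positive for $s\geq 4$. This forces $s=2$ and $h_2=0$. Thus $Z$ is a non-degenerate curve of degree $3$, that is, a twisted cubic.
\end{proof}

\end{document}
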